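\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\s{\mathfrak{s}}
\def\q{\mathfrak{q}}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}
\def\UU{\mathcal{U}}
\def\JJ{\mathcal{J}}
\def\ii{\mathbf{i}}
\def\ev{{\overline{0}}}
\def\od{{\overline{1}}}
\def\sub{\subseteq}
\def\str{\operatorname{str}}
\def\tr{\operatorname{tr}}
\def\sch{\operatorname{sch}}
\def\sdim{\operatorname{sdim}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Splitting subgroups of quasireductive supergroups via ghost traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
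We give a short algebraic proof of the theorem of Serganova and Sherman on splitting subgroups of $GL(m|n)$, $PSL(n|n)$, $Q(n)$ and the basic classical supergroups of defect one, including its minimality and conjugacy statements. In place of the volumes of homogeneous superspaces, we compute one supertrace on one finite-dimensional projective module.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a complex quasireductive supergroup, that is, a linear algebraic supergroup whose underlying group $G_0$ is reductive. Following \cite{SS}, a quasireductive subgroup $K\sub G$ is called \emph{splitting} if the constants are a direct summand of the $G$-module $\C[G/K]$. Equivalently, there is a $G$-invariant functional $\iota$ on $\C[G/K]$ with $\iota(1)=1$.

For a finite group $G$ in characteristic $p$, this condition says that $K$ contains a Sylow $p$-subgroup. In that setting one can recognize a Sylow subgroup without counting cosets: a $p$-subgroup $S$ is Sylow as soon as $\dim P/|S|$ is prime to $p$ for a single projective $G$-module $P$. We show that there is a similar test for supergroups, and that it is easy to apply.

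\subsection{Main theorem} We give a new proof of the following result, which is Theorem 1.1 of \cite{SS}.

\begin{thm}[Serganova--Sherman]\label{main}
Each of the following is a splitting subgroup:
\begin{enumerate}
\item $SL(1|1)^{\min(m,n)}\sub GL(m|n)$ and $P(SL(1|1)^n)\sub PSL(n|n)$;
\item $Q(2)^d\sub Q(2d)$ and $Q(2)^d\times Q(1)\sub Q(2d+1)$;
\item $SL(1|1)\sub G$, whenever $\operatorname{Lie}G$ is basic classical of defect one.
\end{enumerate}
In (2) and (3) the given subgroup is a minimal splitting subgroup, and every minimal splitting subgroup is conjugate to it.
\end{thm}

Our conventions are those of \cite{SS}. In (3) the Lie superalgebra $\g$ is simple, and $\mathfrak{psl}(2|2)$ belongs to (1). The symbol $SL(1|1)$ stands for the smallest closed subgroup whose Lie superalgebra contains $\g_{\pm\alpha}$, for an isotropic root $\alpha$. Its even part is a torus, which has dimension two for $D(2,1;a)$ with $a$ irrational.

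\subsection{Earlier proofs} In \cite{SS}, parts (1) and (2) are deduced by a unitary trick from the volumes of supergrassmannians, which are computed with the Schwarz--Zaboronsky localization formula \cite{SZ}. Part (3) is proved along chains of symmetric subgroups, using (1), restricted root systems, and the extension graph of the principal block of $D(2,1;a)$.

Serganova and Vaintrob \cite{SV} extended the localization formula to CS manifolds. This gave a uniform proof of splitting for all Kac--Moody supergroups, including orthosymplectic ones of higher defect. Serganova, Sherman and Vaintrob \cite{SSV} then characterized splitting subgroups in terms of volumes, and proved that minimal ones are conjugate in every quasireductive supergroup. We do not recover these more general results, nor the values of the volumes. To our knowledge, all previous proofs of (1) and (2) rest on Berezin integration and a localization theorem.

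\subsection{Ghost traces} Each of $\fsl(1|1)$, $\q(1)$ and $\q(2)$ has an explicit \emph{ghost element} $\Gamma$ in its enveloping algebra; for $\fsl(1|1)$ it is $xy-yx$. Let $S\sub G$ be a product of supergroups of these types, and let $\Gamma$ be the product of their ghost elements. Our test (Theorem \ref{criterion}) says that $S$ is splitting if
\[
\str(\Gamma^{-1}f\,|\,P)\neq0
\]
for one endomorphism $f$ of one projective $G$-module $P$. We take $P$ to be simple and typical. The supertrace is then a sum of simple fractions in defect one, the integral over a cube of a polynomial of constant sign for $GL(m|n)$, and Schur's Pfaffian for $Q(n)$.

Thus we need no real forms, Berezin integrals, localization, symmetric pairs or intermediate subgroups. Besides generalities on quasireductive supergroups and Schur's identity, we quote only the classical results on typical modules stated in Theorems \ref{kac} and \ref{penkov}.

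\subsection{Connections to other work} Ghost elements were introduced in \cite{ABF} and \cite{Go}, and their relation to projectivity is studied in \cite{Sh}. The functional $f\mapsto\str(\Gamma^{-1}f)$ is an explicit version, for $S$, of the modified trace of \cite{GP} and \cite{GKP}. Modified traces have been pulled back along restriction functors before, see for instance \cite{BGR}. Our use of a norm element is modelled on Higman's criterion for finite groups. The alternating function on weights in Section \ref{sec_Q} is essentially the supercharacter of \cite{GSS}. We prove directly everything we need about these objects.

As for minimality, Lemma \ref{necessary}(1) and Proposition \ref{min_Q}, with their proofs, come from \cite{SS}; they are included to keep the paper self-contained. In defect one we use a parity count in place of the argument given there.

\subsection{Summary of sections} Section 2 proves the trace criterion and two necessary conditions for splitting. Section 3 treats minimality. Section 4 applies the criterion in defect one, and Section 5 applies it to $GL(m|n)$ and $Q(n)$.

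\section{Criteria for splitting}

\subsection{Preliminaries and notation} The supergroups $G,K,S$ are always quasireductive, with Lie superalgebras $\g,\k,\s$. Modules are rational, brackets are supercommutators, and $\ii=\sqrt{-1}$. For a $G$-module $N$ we write $N^G$ for the invariants and $N_G$ for the largest quotient on which $G$ acts trivially.

We use the following standard facts, see \cite{S}. Projective and injective $G$-modules coincide, and they are the direct summands of the modules $\UU\g\otimes_{\UU\g_\ev}V$ with $V$ a $G_0$-module. Each is a direct sum of finite-dimensional indecomposables, and each of these has a simple top and a simple socle, either of which determines it. The module $\C[G]$ is projective, and so is the tensor product of a projective with any module. By \cite{MaT}, $G/K$ is a smooth affine supervariety with $\C[G/K]=\C[G]^K$.

Restriction from $G$ to $K$ preserves projectivity. Indeed, by the PBW theorem $\UU\g\otimes_{\UU\g_\ev}V$ has a finite filtration by $K$-submodules with the projective quotients $\UU\k\otimes_{\UU\k_\ev}(\Lambda^j(\g_\od/\k_\od)\otimes V)$.

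\subsection{Norms and ghost elements}\label{sec_ghost}
Let $x,y$ be the odd generators of $\fsl(1|1)$, with $x^2=y^2=0$ and $h=[x,y]$ central. In $\q(1)$ and $\q(2)$ let $z$ and $\xi$ be the even and odd copies of the identity matrix. In $\q(2)$ let $\sigma_j$ and $\theta_j$, for $j=1,2,3$, be the even and odd copies of the Pauli matrices. In the enveloping algebra,
\[
\xi^2=\theta_j^2=z,\qquad [\theta_j,\theta_l]=0\quad (j\ne l),\qquad [\xi,\theta_j]=2\sigma_j .
\]
The element $\Theta=\theta_1\theta_2\theta_3$ is $GL(2)$-invariant, and it satisfies $\Theta\theta_j=\theta_j\Theta$ and $\Theta^2=-z^3$. Define the \emph{norm} $\omega$ and the \emph{ghost element} $\Gamma$ as follows:
\[
\begin{array}{c|ccc}
 & \fsl(1|1) & \q(1) & \q(2)\\ \hline
\omega & xy & \xi & \xi\Theta\\
\Gamma & xy-yx & \xi & \xi\Theta-\Theta\xi
\end{array}
\]
Both commute with the even part. For $\fsl(1|1)$ we have $\Gamma^2=h^2$.

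\begin{lemma}\label{ghost}
For $\fsl(1|1)$ and $\q(2)$, the element $\Gamma$ anticommutes with the odd part. In all three cases, if $\Gamma$ is invertible on a module $M$, then $\ad(\omega)(\Gamma^{-1})\in\End(M)$ is a nonzero scalar.
\end{lemma}

\begin{proof}
The first claim is immediate for $x,y$ and $\xi$, while $\theta_j\Gamma+\Gamma\theta_j=2(\sigma_j\Theta-\Theta\sigma_j)=0$. Hence in these two cases $u=\Gamma^{-1}$ is even and anticommutes with the odd part. For $\fsl(1|1)$ we get $[y,u]=2yu$ and $[x,2yu]=2\Gamma u=2$. For $\q(2)$, bracketing successively with $\theta_3,\theta_2,\theta_1,\xi$ gives
\[
u\mapsto 2\theta_3u\mapsto4\theta_2\theta_3u\mapsto8\Theta u\mapsto8\Gamma u=8 .
\]
For $\q(1)$ we have $[\xi,\xi^{-1}]=2$.
\end{proof}

From now on $S$ is connected, and $\s$ is the product of an even abelian Lie algebra and of factors $\s_1,\dots,\s_r$, each isomorphic to $\fsl(1|1)$, $\q(1)$ or $\q(2)$. We write $\omega_j,\Gamma_j$ for the elements attached to $\s_j$, and put $\omega=\omega_1\cdots\omega_r$. The next lemma says that $\omega$ behaves like the sum of the elements of a finite group.

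\begin{lemma}\label{norm}
Let $N$ be a projective $S$-module. Then $\omega N^{S_0}=N^S$. If $u\in N^{S_0}$ and $\omega u=0$, then every $S$-invariant functional on $N$ vanishes at $u$.
\end{lemma}

\begin{proof}
Let $R=\UU\s\otimes_{\UU\s_\ev}\C$, with generator $e$ and augmentation $\pi:R\to\C$. By the PBW theorem $\omega e\ne0$. We claim that
\begin{equation}\label{eq_R}
\omega e\in R^S,\qquad \omega v=\pi(v)\,\omega e\quad\text{for all }v\in R^{S_0}.
\end{equation}
It suffices to check this for one factor. For $\fsl(1|1)$ and $\q(1)$ it holds because $R$ is an exterior algebra with top element $\omega e$.

For $\q(2)$, the element $z$ kills $R$, and $R^{S_0}\cong\Lambda(\fgl(2))^{GL(2)}$ has basis $e,\xi e,\Theta e,\xi\Theta e$. On this space $\xi^2=\Theta^2=0$, and $\xi$ anticommutes with $\Theta$, since
\[
[\xi,\Theta]=2(\theta_2\theta_3\sigma_1-\theta_1\theta_3\sigma_2+\theta_1\theta_2\sigma_3)-4\ii z .
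\]
This gives the second assertion of (\ref{eq_R}), as well as $\xi\omega e=0$. Finally $\theta_j\omega e=2\sigma_j\Theta e-\xi\theta_j\Theta e=0$, because $\theta_j\Theta$ is divisible by $z$.

Every homogeneous $u\in N^{S_0}$ is the image of $e$ under an even or odd homomorphism $R\to N$, so $\omega u\in N^S$. Conversely, since $N$ is injective, every homogeneous $v\in N^S$ is the image of $\omega e$ under such a homomorphism, so $v\in\omega N^{S_0}$. Since $N$ is projective, a homogeneous invariant functional $b$ on $N$ is of the form $\pi\tilde b$ for a homomorphism $\tilde b:N\to R$. By (\ref{eq_R}) we have $\tilde b(\omega u)=\pm b(u)\,\omega e$, which proves the last statement.
\end{proof}

\subsection{The trace criterion} Suppose now that $S\sub G$.

\begin{prop}\label{abstract}
Assume that there are a projective $G$-module $N$ and a vector $u\in N^{S_0}$ such that $\omega u\in N^G$ and the image of $u$ in $N_G$ is nonzero. Then $S$ is splitting in $G$.
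\end{prop}

\begin{proof}
By Lemma \ref{norm}, for every projective $G$-module $M$ there is a well-defined linear map
\[
\tau_M:M^S\to M_G,\qquad \omega v\mapsto [v]\quad(v\in M^{S_0}).
\]
It is compatible with direct sums. By hypothesis, some indecomposable summand $I$ of $N$ has $\tau_I(I^G)\neq0$. In particular both the socle and the top of $I$ are trivial. Hence, up to parity shift, $I$ is the only indecomposable projective with nonzero invariants, and also the only one with nonzero coinvariants.

Take $M=\C[G]$ with the action by right translations. Since $M^G=\C\cdot1$, the module $I$ occurs in $M$ exactly once up to parity shift. Therefore $M_G$ is one-dimensional and $\tau_M(1)\ne0$, so that
\[
\C[G/S]=M^S=\C\cdot 1\oplus\ker\tau_M .
\]
The subspace $\ker\tau_M$ is graded and is defined in terms of right translations alone, so it is stable under left translations.
\end{proof}

\begin{thm}\label{criterion}
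Let $P$ be a finite-dimensional projective $G$-module. Each of the following conditions implies that $S$ is splitting in $G$.
\begin{enumerate}
\item All $\Gamma_j$ are invertible on $P$, and $\str(\Gamma_1^{-1}\cdots\Gamma_r^{-1}f)\ne0$ for some homogeneous $f\in\End(P)^G$.
\item We have $r=1$, $\s_1=\fsl(1|1)$, and $\str(\Gamma_1^{-1}\,|\,hP)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition \ref{abstract} to the projective module $N=\End(P)$, on which $\str$ is an invariant functional.

In case (1) take $u=\Gamma_1^{-1}\cdots\Gamma_r^{-1}f$. The subalgebra $\s_j$ supercommutes with every factor of $u$ other than $\Gamma_j^{-1}$. So by Lemma \ref{ghost}, $\ad(\omega)u$ is a multiple of $f$.

In case (2) the torus $S_0$ is central in $S$, and $P=hP\oplus\ker h$. Each weight space of $S_0$ in $\ker h$ is projective, hence free, over $\Lambda(x,y)$, so a choice of basis defines the odd derivatives $\partial_x,\partial_y$ on it. Let $u$ be $\Gamma_1^{-1}$ on $hP$ and $2\partial_y\partial_x$ on $\ker h$. Then $[x,[y,u]]=2$ on all of $P$. Since $\partial_y\partial_x$ is nilpotent, $\str u=\str(\Gamma_1^{-1}\,|\,hP)\neq 0$.
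\end{proof}

\subsection{Necessary conditions} Part (1) of the next lemma is from \cite{SS}. For the argument in (2), compare Section 3 of \cite{SSV}.

\begin{lemma}\label{necessary}
Let $K$ be splitting in $G$.
\begin{enumerate}
\item If $X\in\g_\od$ and $X^2=\frac12[X,X]$ is semisimple, then $\k$ contains a $G_0$-conjugate of $X$.
\item The number $\dim\g_\od-\dim\k_\od$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota$ be an even invariant functional on $\C[G/K]$ with $\iota(1)=1$. Let $\JJ$ be the nilpotent ideal generated by the odd functions.

(1) If not, then the vector field $X$ vanishes at no closed point of $G/K$. By the Nullstellensatz there are even functions $a_j$ and odd functions $f_j$ with $\sum a_jX(f_j)\in1+\JJ$. Then $f=\sum a_jf_j$ satisfies $Xf\in1+\JJ$. The operator $X^2$ is semisimple, commutes with $X$ and preserves $\JJ$, so we may replace $f$ by its component in $\ker X^2$. Now $Xf$ is invertible and is killed by $X$. Hence $X(f/Xf)=1$, which forces $\iota(1)=0$, a contradiction.

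(2) The number in question is the odd dimension $l$ of $G/K$. The ideal $\JJ^l$ is nonzero and is concentrated in the parity of $l$, so it lies in $\ker\iota$ if $l$ is odd. But the largest ideal contained in $\ker\iota$ is proper and $G$-stable, and is therefore zero because $G/K$ is homogeneous.
\end{proof}

\section{Minimal splitting subgroups}

\subsection{Superalgebras of defect one}\label{sec_roots}
The simple basic classical Lie superalgebras of defect one are of two types. In each we fix a $\Z$-grading $\g=\bigoplus\g^j$ and an element $\varpi$ of the root lattice.

\emph{Type I}: $\fsl(m|1)$ with $m\ge2$, and $\osp(2|2n)$. We take the usual grading $\g^{-1}\oplus\g_\ev\oplus\g^1$, and let $\varpi$ be the sum of the roots of $\g^1$.

\emph{Type II}: $\osp(m|2)$ with $m\geq3$, $D(2,1;a)$, $G(3)$, $F(4)$, and $\osp(3|2n)$ with $n\ge2$. Choose an ideal $\fsl(2)$ of $\g_\ev$: it is $\mathfrak{so}(3)$ in the last case, and otherwise one over which $\g_\od$ is a sum of two-dimensional simple modules. Let $\gamma$ be a root of this ideal, grade $\g$ by the eigenvalues of the coroot of $\gamma$, and put $\varpi=\gamma$.

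The following properties are read off from the root systems.
\begin{itemize}
\item Every isotropic root $\beta$ has nonzero degree, and $(\varpi,\beta)\neq0$.
\item There is no even root of positive degree in type I, and $\gamma$ is the only one in type II.
\item The subalgebra $\g^0$ is a reductive Lie algebra, except that $\g^0=\C\times\osp(1|2n)$ for $\osp(3|2n)$ with $n\geq 2$.
\end{itemize}

Let $\Sigma$ be the set of odd roots of positive degree. Fix an isotropic root $\alpha$; changing its sign if necessary, we assume $\alpha\in\Sigma$. Choose nonzero $x\in\g_\alpha$ and $y\in\g_{-\alpha}$, put $h=[x,y]$, and let $S$ be the corresponding subgroup in Theorem \ref{main}(3). We normalize $x$ so that $\beta(h)=(\alpha,\beta)$ for all weights $\beta$. Then
\begin{equation}\label{eq_nonorth}
\beta(h)\ne0\quad\text{for all }\beta\in\Sigma\setminus\{\alpha\}.
\end{equation}
For isotropic $\beta$ this holds because the defect is one. Otherwise $2\beta$ is an even root of positive degree, so $2\beta=\varpi$.

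\begin{prop}\label{min_one}
If $\g$ has defect one, then every splitting subgroup $K$ of $G$ contains a conjugate of $S$.
\end{prop}

\begin{proof}
By Lemma \ref{necessary}(1) we may assume that $\k$ contains $x+y$, and hence $h=(x+y)^2$. For $c\ne0$, the operator $\ad(x+y)$ is an odd automorphism of the $c$-eigenspace of $\ad h$ in $\k$. Since $K_0$ is reductive, the eigenvalues $c$ and $-c$ have the same multiplicity in $\k_\ev$, and therefore also in $\k_\od$. So the centralizer $\k^h$ satisfies
\[
\dim\k_\od^h\equiv\dim\k_\od\equiv\dim\g_\od\equiv0\pmod 2,
\]
where we used Lemma \ref{necessary}(2). If $\g^0$ is even, then $\g_\od^h=\s_\od$ by (\ref{eq_nonorth}), and so $\k\cap\s_\od$ has even dimension.

The same conclusion holds for $\osp(3|2n)$. Here $\g^h=\fgl(1|1)\times\osp(1|2n-2)$, so $\g^h_\od=\s_\od\oplus V$ with $V$ symplectic. It is enough to show that the form is nondegenerate on the projection $U$ of $\k^h_\od$ to $V$. The centralizer of $h$ in $K_0$ is reductive, so $V=U\oplus U'$ as a $\k_\ev^h$-module. Let $v$ lie in the radical of $U$. The square of a lift of $v$ to $\k^h_\od$ acts on $V$ as a nonzero multiple of $w\mapsto\langle v,w\rangle v$. This operator kills $U$ and maps $U'$ into $U\cap U'=0$. Hence $v=0$.

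Thus in all cases $\k\cap\s_\od$ is nonzero and of even dimension. It therefore equals $\s_\od$, and $S\sub K$.
\end{proof}

\subsection{The case of $Q(n)$} Write $\xi_1,\dots,\xi_n$ for the odd diagonal matrix units of $\q(n)$. Put $d=\lfloor n/2\rfloor$, and let $S$ be the block diagonal subgroup $Q(2)^d$ or $Q(2)^d\times Q(1)$, according to the parity of $n$.

\begin{prop}\label{min_Q}
Every splitting subgroup $K$ of $Q(n)$ contains a conjugate of $S$.
\end{prop}

\begin{proof}
Call $\sum c_j\xi_j$ generic if the $c_j^2$ are linearly independent over $\mathbb{Q}$. By Lemma \ref{necessary}(1) we may assume that $\k$ contains a generic element. Then it contains its square, so $K_0$ contains the diagonal torus.

Now let $X$ be any generic element. Some conjugate $X'$ of $X$ lies in $\k$, and after conjugating in $K_0$ we may assume that $(X')^2$ is diagonal. Its eigenvalues are distinct, so $X'$ is diagonal and is obtained from $X$ by a permutation. Thus finitely many translates of the subspace $\k\cap\langle\xi_1,\dots,\xi_n\rangle$ cover the Zariski dense set of generic elements. It follows that all $\xi_j$ lie in $\k$.

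After a permutation, the reductive subalgebra $\k_\ev$ is $\prod\fgl(n_j)$. For $j\neq l$, the operator $\ad\xi_j$ exchanges the even and odd matrix units in position $(j,l)$, so $\k=\prod\q(n_j)$. Finally, apply Lemma \ref{necessary}(1) to the odd copy of an $n\times n$ matrix of rank $d$ and square zero. It gives $\sum\lfloor n_j/2\rfloor\ge d$. So at most one $n_j$ is odd, and the claim follows.
\end{proof}

\section{Defect one cases: splitting via typical characters}

\subsection{Typical modules} In this subsection $G$ is connected, and $\g$ is $\fgl(m|n)$ or basic classical. Fix positive roots $\Delta^+_\ev\sqcup\Delta_\od^+$, with Weyl vector $\rho$, and let $W$ be the Weyl group. Let $L(\lambda)$ be the simple module with an even highest weight vector of weight $\lambda$.

\begin{thm}[Kac \cite{K}]\label{kac}
Suppose that $L(\lambda)$ is a $G$-module and is typical, meaning that $(\lambda+\rho,\beta)\ne0$ for all isotropic roots $\beta$. Then $L(\lambda)$ is projective, and its supercharacter is
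\[
\sch L(\lambda)=\sum_{w\in W}w\left(e^\lambda\,\frac{\prod_{\beta\in\Delta_\od^+}(1-e^{-\beta})}{\prod_{\beta\in\Delta_\ev^+}(1-e^{-\beta})}\right).
\]
\end{thm}

Neither the hypothesis nor the formula is affected by odd reflections, so any positive system may be used.

Suppose that the factors $\s_j=\langle x_j,y_j,h_j\rangle$ of $\s$ are the copies of $\fsl(1|1)$ attached to isotropic roots $\alpha_1,\dots,\alpha_r$. A finite-dimensional projective $G$-module $P$ is projective over $S$, hence free over $\Lambda(y_1,\dots,y_r)$. So $\overline P=P/\sum y_jP$ has supercharacter $\sch P/\prod(1-e^{-\alpha_j})$. Let
\[
F_P=\sum_{k\in\C^r}c_k\,q_1^{k_1}\cdots q_r^{k_r}
\]
be the image of this quotient under $e^\mu\mapsto\prod q_j^{\mu(h_j)}$. It lies in the group algebra of $\C^r$, which is an integral domain.

\begin{lemma}\label{trace_sl}
We have
\[
\str(\Gamma_1^{-1}\cdots\Gamma_r^{-1}\,|\,h_1\cdots h_rP)=2^r\sum_{k_1\cdots k_r\neq0}\frac{c_k}{k_1\cdots k_r}.
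\]
\end{lemma}

\begin{proof}
Consider the subspace of $P$ on which each $h_j$ acts by $k_j\ne0$. The $x_j,y_j$ act on it through a nondegenerate Clifford algebra, so it equals $\Lambda(y_1,\dots,y_r)\otimes V$, where $V$ is the common kernel of the $x_j$. The space $V$ maps isomorphically onto the corresponding eigenspace of $\overline P$, so $\sdim V=c_k$. Now $\Gamma_j$ acts on $V$ by $k_j$, anticommutes with $y_j$, and commutes with the other $y_l$. Hence each of the $2^r$ monomials in the $y_j$ contributes $c_k/(k_1\cdots k_r)$ to the supertrace.
\end{proof}

\subsection{Splitting in defect one} We return to the notation of Section \ref{sec_roots}.

\begin{prop}\label{split_one}
If $\g$ has defect one, then $S$ is splitting in $G$.
\end{prop}

\begin{proof}
We may assume that $G$ is connected. Indeed, an invariant functional on $\C[G^\circ/S]$ may be composed with restriction from $G/S$ and then averaged over the finite group $G/G^\circ$, without changing its value at $1$.

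Choose a positive system containing all roots of positive degree, and let $P=L(t\varpi)$ for a large integer $t$. This module is finite-dimensional. In type I it is a quotient of a Kac module. In type II it is a subquotient of a tensor power of $L(\gamma)$, which is the standard module for $\osp(3|2n)$ with $n\geq2$, and the adjoint module otherwise. The weights of $P$ lie in the root lattice, so it is a $G$-module. It is typical for large $t$, since $(\varpi,\beta)\ne0$ for isotropic $\beta$.

In the formula of Theorem \ref{kac}, sum first over the Weyl group of $\g^0$, which preserves $\varpi$ and $\Sigma$. The factors coming from roots of degree zero sum to $1$, by the same formula for the trivial $\g^0$-module. Let a bar denote the involution $e^\mu\mapsto e^{-\mu}$. In type II the reflection $s_\gamma$ takes $\Sigma$ to $-\Sigma$, so we obtain
\[
\sch P=\Phi+\overline\Phi,\qquad \Phi=\frac{e^{t\varpi}\prod_{\beta\in\Sigma}(1-e^{-\beta})}{1-e^{-\gamma}} .
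\]
Put $c=\varpi(h)\neq0$. Since $(1-e^\alpha)/(1-e^{-\alpha})=-e^\alpha$ and $\alpha(h)=0$, this gives
\[
F_P=q^{tc}E(q)-q^{-tc}E(q^{-1}),\qquad E(q)=\frac{\prod_{\beta\in\Sigma\setminus\{\alpha\}}(1-q^{-\beta(h)})}{1-q^{-\gamma(h)}} .
\]
In type I the same formulas hold with the second summands and the denominators omitted.

By (\ref{eq_nonorth}) we have $E\ne0$. Moreover $E$ is a finite sum $\sum b_kq^k$. Indeed, in type II the root $\beta=-s_\gamma\alpha=(\deg\alpha)\gamma-\alpha$ lies in $\Sigma\setminus\{\alpha\}$, and $\beta(h)$ is an integer multiple of $\gamma(h)$, so the denominator cancels. By Lemma \ref{trace_sl}, for large $t$ the number $\str(\Gamma^{-1}\,|\,hP)$ equals
\[
\sum_k\frac{b_k}{tc+k}
\]
multiplied by $2$ in type I and by $4$ in type II. The $b_k$ do not depend on $t$ and are not all zero, and the poles $-k/c$ are distinct. So this is a nonzero rational function of $t$, and it does not vanish for large $t$. Now apply Theorem \ref{criterion}(2).
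\end{proof}

\section{Splitting for $GL(m|n)$ and $Q(n)$}

\subsection{The general linear case} We may assume that $m\ge n$.

\begin{prop}\label{split_GL}
The subgroup $S=SL(1|1)^n$ is splitting in $GL(m|n)$. If $m=n$, its image is splitting in $PSL(n|n)$.
\end{prop}

\begin{proof}
Take the standard positive system, and let $\alpha_j=\varepsilon_j-\delta_j$ for $1\le j\le n$. Let $P=L(\lambda)$, where $\lambda=t(\varepsilon_1+\dots+\varepsilon_m)$ and $t$ is a large integer. Then $P$ is typical. The weight $\lambda$ and the set $\Delta_\od^+$ are $W$-invariant, so Theorem \ref{kac} and the Weyl denominator formula give $\sch P=e^\lambda\prod_{i,j}(1-e^{\delta_j-\varepsilon_i})$. Therefore
\[
F_P=(q_1\cdots q_n)^t\prod_{j=1}^n(1-q_j)^{m-n}\prod_{1\le i<j\le n}\frac{-(q_i-q_j)^2}{q_iq_j}.
\]
Every weight of $P$ is $\lambda$ minus a sum of distinct odd roots, so for large $t$ all eigenvalues of the $h_j$ on $P$ are positive. Since $1/k=\int_0^1q^{k-1}dq$ for $k>0$, Lemma \ref{trace_sl} gives
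\[
\str(\Gamma_1^{-1}\cdots\Gamma_n^{-1})=2^n\int_{(0,1)^n}F_P\,\frac{dq_1\cdots dq_n}{q_1\cdots q_n}.
\]
The integrand is a nonzero polynomial which does not change sign on the cube. So the integral is nonzero, and Theorem \ref{criterion}(1) applies with $f=1$.

If $m=n$, then $S\sub SL(n|n)$ and $P$ is projective over $SL(n|n)$, so the same supertrace shows that $S$ is splitting in $SL(n|n)$. Since $S$ contains the scalar matrices, $SL(n|n)/S$ is also the quotient of $PSL(n|n)$ by the image of $S$.
\end{proof}

\subsection{The ghost trace for $Q(2)$} We need the following facts on simple $Q(n)$-modules, see \cite{P}, \cite{Se}, or Chapters 1 and 2 of \cite{CW}.

\begin{thm}[Penkov, Sergeev]\label{penkov}
A weight $\lambda\in\Z_{>0}^n$ is the highest weight of a simple $Q(n)$-module $L(\lambda)$ if and only if $\lambda_1>\dots>\lambda_n$. In this case:
\begin{enumerate}
\item the weight space $L(\lambda)_\lambda$ is a simple module over the Clifford superalgebra generated by the $\xi_j$, with $\xi_j^2=\lambda_j$, and $L(\lambda)$ has an odd automorphism if $n$ is odd;
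\item every simple module with the same central character as $L(\lambda)$ has highest weight $\lambda$;
\item if $n=2$ and $\lambda=(a,b)$, then the weights of $L(\lambda)$ are $(a,b),(a-1,b+1),\dots,(b,a)$, with multiplicities $2,4,\dots,4,2$.
\end{enumerate}
\end{thm}

Such a module $L(\lambda)$ is projective. Indeed, by (2) it suffices to consider extensions between simple modules of highest weight $\lambda$, and these split because the Clifford superalgebra acting on the $\lambda$-weight space is semisimple.

\begin{lemma}\label{trace_q}
Let $M$ be a finite-dimensional $Q(2)$-module with weights in $\Z_{>0}^2$, and let $A$ be an even endomorphism of this module. Then $\Gamma$ is invertible on $M$, and
\[
\str(\Gamma^{-1}A)=\frac1{4\ii}\sum_\mu\frac{\mu_1-\mu_2}{\mu_1\mu_2(\mu_1+\mu_2)}\,\str(\xi_1\xi_2A\,|\,M_\mu).
\]
\end{lemma}

\begin{proof}
There is an $A$-stable composition series of $M$, and $A$ is a scalar on each factor. So we may assume that $A=1$ and that $M$ is simple, of highest weight $(a,b)$. Then $z=a+b$. By Lemma \ref{ghost} and Schur's lemma, $\Gamma$ is a scalar $\kappa$ times the parity operator.

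The odd root vectors $\theta_\pm=\theta_1\pm\ii\theta_2$ satisfy $\theta_\pm^2=0$ and $[\theta_+,\theta_-]=4z$. Thus $M=M^+\oplus\theta_-M^+$, where $M^+=\ker\theta_+$ and $\theta_-$ is injective on $M^+$. The operator
\[
J=\frac{\theta_+\theta_--\theta_-\theta_+}{4z}=\frac{\theta_1\theta_2}{\ii z}
\]
is $1$ on the first summand and $-1$ on the second, and it commutes with $\theta_3$. By Theorem \ref{penkov}(3), the weight multiplicities of $M^+$ are $2,\dots,2,0$ and those of $\theta_-M^+$ are $0,2,\dots,2$. Hence the traces of $J$ on the weight spaces of $M$ are $2,0,\dots,0,-2$.

Since $\xi=\xi_1+\xi_2$ and $\theta_3=\xi_1-\xi_2$, we have
\[
\Gamma=\ii z(\xi J\theta_3-J\theta_3\xi),\qquad \xi\theta_3-\theta_3\xi=-4\xi_1\xi_2 .
\]
On the highest weight space $J=1$, so there $\Gamma=-4\ii z\xi_1\xi_2$. Squaring gives $\kappa^2=16z^2ab\neq0$. On any weight space, cyclicity of the supertrace gives
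\[
\kappa\tr(J\,|\,M_\mu)=\str(J\Gamma\,|\,M_\mu)=-4\ii z\str(\xi_1\xi_2\,|\,M_\mu).
\]
So only the two extreme weights contribute to the right-hand side of the lemma, and it equals
\[
\frac{2}{4\ii}\cdot\frac{a-b}{abz}\cdot\frac{2\kappa}{-4\ii z}=\frac{4(a-b)}{\kappa}=\frac{\dim M}{\kappa}=\str(\Gamma^{-1}).\qedhere
\]
\end{proof}

\subsection{The queer case}\label{sec_Q} Let $S\sub Q(n)$ and $d=\lfloor n/2\rfloor$ be as in Proposition \ref{min_Q}.

\begin{prop}\label{split_Q}
The subgroup $S$ is splitting in $Q(n)$.
\end{prop}

\begin{proof}
Let $P=L(\nu)$ with $\nu=(n,n-1,\dots,1)$. Let $f$ be the identity of $P$ if $n$ is even, and an odd automorphism if $n$ is odd. The weights of $P$ lie in the convex hull of $S_n\nu$, so their entries are positive integers with sum $n(n+1)/2$. Put
\[
s(\mu)=\str(\xi_1\cdots\xi_nf\,|\,P_\mu).
\]
Apply Lemma \ref{trace_q} to each factor $Q(2)$ in turn, each time on the weight spaces of the preceding factors. For odd $n$, note also that the last factor has $\Gamma_r^{-1}=\xi_n/\mu_n$ on $P_\mu$. We find that all $\Gamma_j$ are invertible on $P$, and
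\begin{equation}\label{eq_Q}
\str(\Gamma_1^{-1}\cdots\Gamma_r^{-1}f)=\frac1{(4\ii)^d}\sum_\mu\frac{s(\mu)}{\mu_1\cdots\mu_n}\prod_{j=1}^d\frac{\mu_{2j-1}-\mu_{2j}}{\mu_{2j-1}+\mu_{2j}} .
\end{equation}

Permutation matrices commute with $f$ and permute the anticommuting elements $\xi_j$. Hence $s(w\mu)=\operatorname{sgn}(w)s(\mu)$ for $w\in S_n$, and $s(\mu)=0$ unless the entries of $\mu$ are distinct. But $n$ distinct positive integers with sum $n(n+1)/2$ form a permutation of $\nu$. So $s$ is supported on $S_n\nu$.

On $P_\nu$ the operator $\xi_1\cdots\xi_nf$ is even, invertible, and anticommutes with every $\xi_j$. By Theorem \ref{penkov}(1) and Schur's lemma it is a nonzero multiple of the parity operator, so $s(\nu)\neq0$. Therefore (\ref{eq_Q}) is a nonzero multiple of
\[
\frac1{2^dd!}\sum_{w\in S_n}\operatorname{sgn}(w)\prod_{j=1}^d\frac{\nu_{w(2j-1)}-\nu_{w(2j)}}{\nu_{w(2j-1)}+\nu_{w(2j)}}=\prod_{1\le i<j\le n}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}\neq0 .
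\]
For even $n$ the equality is Schur's Pfaffian identity, see Section III.8 of \cite{Mac}. For odd $n$ it is the same identity in $n+1$ variables, with $\nu_{n+1}=0$. Now apply Theorem \ref{criterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subgroups are splitting by Propositions \ref{split_GL}, \ref{split_Q} and \ref{split_one}. In cases (2) and (3), every splitting subgroup contains a conjugate of $S$ by Propositions \ref{min_Q} and \ref{min_one}. Since $S$ is connected, it does not properly contain a conjugate of itself, so it is minimal. Conjugates of $S$ are splitting, so every minimal splitting subgroup is one of them.
\end{proof}

\end{document}
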